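\documentclass[11pt,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\exEnd}{\hfill$\diamondsuit$}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Fpbar}{\overline{\mathbb{F}}_p}
\newcommand{\Mon}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\Bend}{Bend}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\newt}{Newt}
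\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\ev}{ev}

\title{Reconstructing a variety from its tropical coordinate semiring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the scheme-theoretic tropicalization of a geometrically integral subvariety of a torus determines the variety, up to extension of valued fields and translation by a point with coordinates of absolute value one. In positive characteristic this holds for every variety other than a translate of a subtorus. In characteristic zero it holds whenever the variety has dimension at least two modulo its stabilizer. For these varieties the normalization, the singularities, the graded Betti numbers and the characteristic of the ground field are therefore tropical invariants, with no need to change the embedding. As a tool, we show that every multihomogeneous integer polynomial is, up to a monomial factor and a sign, a minor of a generic multivariate Toeplitz matrix.
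\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Context and motivation}

Let $K$ be a valued field, $\Mon$ a toric monoid, and $I\subseteq K[\Mon]$ an ideal. Tropical scheme theory \cite{GG16}, \cite{MR18} attaches to $I$ an ideal $\trop I$ of the semiring $\T[\Mon]$ and a coordinate semiring $\T[\Mon]/\Bend(\trop I)$. These refine the tropical variety of $I$, and a basic problem is to say how much they remember.

Friedenberg and Mincheva \cite{FM26} raise this problem for normalization. They develop integral closure for idempotent semirings and conjecture that, for an irreducible affine curve with one singular point, it produces the normalization in a well-chosen embedding. They also ask whether every curve has an embedding in which its normalization is visible tropically \cite[Section 8]{FM26}.

So far, mostly discrete invariants were known to survive tropicalization, such as the Hilbert polynomial \cite{GG16} and the multiplicities of the tropical variety \cite{MR20}. The fibers of the map $I\mapsto\trop I$ form the matroid stratification of the Hilbert scheme. Silversmith \cite{Sil22} described it for points on $\mathbb{P}^1$ by means of Schur polynomials, and little has been known in higher dimension; see \cite{MSi21}, \cite{FGG25}. Recently Laikin \cite{Lai26} used schemes of length four to show that $\trop I$ need not determine the graded Betti numbers of $I$.

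In this paper we determine the fiber of $I\mapsto\trop I$ through most prime ideals, and find that it is as small as it can be. The result resembles the theorem of Bogomolov and Tschinkel \cite{BT08} that a function field $F/K$ is determined by the group $F^\times/K^\times$ together with linear dependence. Their proof uses the fundamental theorem of projective geometry. A tropical ideal only sees the finitely generated subgroup of monomials, to which that theorem does not apply.

\subsection{Results}

Let $M$ be the lattice generated by $\Mon$ and let $T$ be the torus with character lattice $M$. A point $t\colon M\to K^\times$ of $T$ acts on polynomials by $t\cdot\chi^u=t(u)\chi^u$. We call $t$ \emph{unitary} if $|t(u)|=1$ for all $u$. For a subvariety $X\subseteq T$ we put
$$\kappa(X):=\dim X-\dim\Stab(X),$$
where $\Stab(X)$ is the group of translations preserving $X$. Over an algebraically closed field, an irreducible $X$ has $\kappa(X)=0$ exactly when it is a translate of a subtorus, and an irreducible hypersurface $V(f)$ has $\kappa=\dim\newt(f)-1$.

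\begin{definition}
An ideal $I\subseteq K[\Mon]$ is \emph{admissible} if it is geometrically prime, contains no monomial, and $X=V(I)\cap T$ satisfies $\kappa(X)\geq 2$ when $K$ has characteristic zero and $\kappa(X)\geq1$ when $K$ has positive characteristic.
\end{definition}

Extending the valued field and acting by a unitary point both leave $\trop I$ unchanged. Our main theorem says that there is no other ambiguity.

\begin{theorem}[Theorems~\ref{thm:charp} and \ref{thm:char0}]\label{thm:main}
Let $K$ and $K'$ be valued fields, let $I\subseteq K[\Mon]$ be admissible, and let $I'\subseteq K'[\Mon]$ be any ideal. Then $\trop I=\trop I'$ if and only if there are a valued field $\Omega$ extending both $K$ and $K'$ and a unitary $t\in T(\Omega)$ such that
$$I'_\Omega=t\cdot I_\Omega .$$
\end{theorem}

The valuations may be trivial. Nothing is assumed about $I'$ or about the characteristic of $K'$. The theorem also has a form that refers only to the abstract coordinate semirings.

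\begin{theorem}[Theorem~\ref{thm:semiring}]
Let $I\subseteq K[\Mon]$ and $I'\subseteq K'[\Mon']$ be ideals containing no monomials or binomials, with $I$ admissible. Every $\T$-algebra isomorphism between their coordinate semirings lifts, over a common valued extension of $K$ and $K'$, to an isomorphism between their coordinate rings.
\end{theorem}

It follows that the tropicalization of an admissible ideal determines the normalization, the singular locus and the graded Betti numbers (Corollary~\ref{coro:invariants}). This includes singularities inside the dense torus, where every monomial is already a unit. Over $\C$, $\overline{\Q}$ or $\Fpbar$ with the trivial valuation, the matroid stratum of an admissible ideal consists exactly of the translates of its conjugates under field automorphisms (Corollary~\ref{coro:strata}).

The proofs rest on a universality theorem. The \emph{Toeplitz matrix} of a family of Laurent polynomials has as its columns the coefficient vectors of all their monomial multiples.

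\begin{theorem}[Theorem~\ref{thm:universal}]
Consider a family of Laurent polynomials with indeterminate coefficients, one of which has non-collinear support. Let $P\neq0$ be an integer polynomial in the coefficients that is homogeneous under rescaling each polynomial and each variable. Then $P$ is a minor of the Toeplitz matrix, up to a sign and a monomial factor.
\end{theorem}

It then remains to read the absolute values of Toeplitz minors from $\trop I$. In Section~\ref{sec:charp} we do this in positive characteristic using the Frobenius map. In Section~\ref{sec:char0} we do it in characteristic zero using a monomial Noether normalization, and this is where we need $\kappa\geq2$.

The case $\kappa=1$ in characteristic zero, which includes curves, remains open; see Question~\ref{q:curves}. Also, our results show that the normalization is determined tropically, but they do not address the particular recipe for it conjectured in \cite{FM26}.

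\section{Preliminaries}

We identify the tropical semifield $\T$ with $(\R_{\geq0},\max,\cdot)$. A \emph{valued field} is a field with a non-archimedean absolute value $|\cdot|\colon K\to\T$, possibly trivial, and extensions are isometric. Every valued field has an algebraically closed extension with value group $\R_{>0}$. Any two extensions of a valued field $K_0$ embed over $K_0$ in a common one.\footnote{After completing, their completed tensor product is a nonzero Banach ring \cite{Gru66}, so it has a bounded multiplicative seminorm \cite[Theorem 1.2.1]{Ber90}.} In an algebraically closed valued field the elements of absolute value $1$ form a divisible group. Hence unitary characters of a subgroup of an abelian group extend to the whole group.

For $g=\sum g_u\chi^u\in K[\Mon]$ we write $\supp g=\{u: g_u\neq0\}$ and $\trop g=\sum|g_u|\chi^u$. The ideal $\trop I$ is the $\T$-span of the $\trop g$ with $g\in I$. The congruence $\Bend(\trop I)$ is generated by identifying each element of $\trop I$ with each polynomial obtained from it by deleting one term.

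As in \cite{FM26}, a \emph{cycle} of $I$ is a nonzero element of minimal support, and its support is a \emph{circuit}. A cycle is determined up to a scalar by its support, and the cycles span $I$. The tropicalized cycles generate $\trop I$ and are, up to scalars, its elements of minimal support \cite[Section 2]{MR18}. So $\trop I=\trop I'$ means that $I$ and $I'$ have the same circuits and that corresponding cycles have proportional tropicalizations. This condition is unaffected by field extension, and it passes to the intersections of $I$ and $I'$ with the algebra of a submonoid.

\begin{lemma}\label{lem:equal}
If $I\subseteq I'$ are ideals of $K[\Mon]$ with the same circuits, then $I=I'$.
\end{lemma}
\begin{proof}
Each cycle of $I'$ has the same support as a cycle of $I$, so it is a scalar multiple of that cycle.
\end{proof}

The ``if'' direction of Theorem~\ref{thm:main} is clear from the above. We call $I$ \emph{rigid} if it satisfies the ``only if'' direction for all $K'$ and $I'$. In proving that $I$ is rigid we may extend $K$, and we may take $\Omega$ to be algebraically closed.

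\begin{lemma}\label{lem:torus}
Let $I\subseteq K[\Mon]$ be geometrically prime and contain no monomial. If $IK[M]$ is rigid then so is $I$.
\end{lemma}
\begin{proof}
Suppose that $\trop I=\trop I'$, and put $J=IK[M]$ and $J'=I'K'[M]$. The elements of $J$ or $J'$ supported in a given finite set form a finite-dimensional space. So a single monomial multiplies that set into $\Mon$ and these spaces into $I$ and $I'$. Hence $\trop J=\trop J'$, and $J'_\Omega=t\cdot J_\Omega$ for some $\Omega$ and unitary $t$. Then $I'_\Omega\subseteq (t\cdot J_\Omega)\cap\Omega[\Mon]=t\cdot I_\Omega$, and Lemma~\ref{lem:equal} gives equality.
\end{proof}

The next definition says that two families of vectors have the same valuated matroid in the sense of \cite{DW92}.

\begin{definition}
A family $(v_e)_{e\in E}$ in a $K$-vector space and a family $(v'_e)_{e\in E}$ in a $K'$-vector space are \emph{matched} if
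\begin{itemize}
\item the same finite subsets of $E$ index linearly independent subfamilies, and
\item whenever two finite subsets index bases of one subspace, the change-of-basis determinants over $K$ and over $K'$ have the same absolute value.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:matched}\
\begin{enumerate}
\item If $\trop I=\trop I'$, then the images of the monomials in $K[\Mon]/I$ and in $K'[\Mon]/I'$ are matched.
\item Matched families stay matched after passing to subfamilies (with repetitions allowed), after multiplying $v_e$ and $v'_e$ by nonzero scalars of equal absolute value, and after taking quotients by the spans of corresponding subfamilies.
\item Suppose that two families are matched and that $E_0\subseteq E$ indexes bases of their spans. Then corresponding minors of their coordinate matrices in these bases have the same absolute value.
\end{enumerate}
\end{lemma}
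\begin{proof}
(1) The circuits determine the independent sets. Two bases of one subspace are joined by a sequence of single exchanges, and the determinant of a single exchange is, up to sign, a ratio of two coefficients of a cycle.

(2) Only the last operation needs comment. Let $C$ index a basis of the subspace being divided out. A finite set is independent in the quotient exactly when it is disjoint from $C$ and its union with $C$ is independent. If two such sets $E_1,E_2$ have the same span in the quotient, then $E_1\cup C_1$ and $E_2\cup C_1$ have the same span for some finite $C_1\subseteq C$. The two changes of basis have the same determinant.

(3) Consider the minor with rows $E_1\subseteq E_0$ and columns $E_2$, and divide out the span of $E_0\setminus E_1$. The minor is zero if $E_2$ becomes dependent. Otherwise it is the change-of-basis determinant between $E_1$ and $E_2$.
\end{proof}

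\section{A universality theorem for Toeplitz minors}\label{sec:toeplitz}

Let $L$ be a lattice and let $(\ph_j)_{j\in J}$ be a possibly infinite family of Laurent polynomials with exponents in $L$. Its \emph{Toeplitz matrix} has rows indexed by $u\in L$ and columns indexed by $(j,z)\in J\times L$. The corresponding entry is the coefficient of $\chi^u$ in $\chi^z\ph_j$.

Fix finite sets $A_j\subseteq L$ and let $R=\Z[c_{j,a}^{\pm1}: j\in J,\ a\in A_j]$. We grade $R$ by $\Z^{\oplus J}\oplus L$, giving $c_{j,a}$ the degree $(\mathbf{e}_j,a)$. The units of $R$ are the Laurent monomials and their negatives. The \emph{generic} Toeplitz matrix is that of the family $\ph_j=\sum_{a\in A_j}c_{j,a}\chi^a$.

\begin{theorem}\label{thm:universal}
Suppose that one of the sets $A_j$ is not contained in a line. Then every nonzero homogeneous element of $R$ is a unit multiple of a minor of the generic Toeplitz matrix.
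\end{theorem}

As in Valiant's proof that the determinant is universal \cite{Val79}, we write a polynomial as a sum over paths in a series-parallel graph. The additional difficulty here is that we may choose rows and columns but not individual entries.

Call the non-collinear set $A_0$, and fix a total order on $L$ compatible with addition.

\begin{definition}
A \emph{network from $p$ to $q$}, where $p<q$, consists of a finite set $U\subseteq L$ with least element $p$ and greatest element $q$, together with a label $(j,b)$, where $b\in A_j$, for each $u\in U\setminus\{q\}$. The \emph{tile} at $u$ is $T_u:=u-b+A_j$. We require that
\begin{enumerate}
\item[(N1)] every point $x$ of every tile satisfies $p\leq x\leq q$, and
\item[(N2)] $u$ is the least element of $T_u\cap U$.
\end{enumerate}
For each point $u-b+a$ of $T_u\cap U$ other than $u$, we draw an arrow of weight $-c_{j,a}/c_{j,b}$ from $u$ to that point. The \emph{value} of the network is the sum, over all directed paths from $p$ to $q$, of the product of the weights along the path.
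\end{definition}

The value is homogeneous of degree $(0,q-p)$ and is unchanged when the network is translated.

\begin{lemma}\label{lem:minor}
The value of a network is a unit multiple of a minor of the generic Toeplitz matrix.
\end{lemma}
\begin{proof}
List $U$ as $u_0<\dots<u_m$. For $i<m$, let $(j,b)$ be the label of $u_i$ and let $h_{ki}$ be the entry in row $u_k$ and column $(j,u_i-b)$. Then $h_{ii}=c_{j,b}$, and $h_{ki}=0$ for $k<i$ by (N2). In particular these $m$ columns are distinct. Take their minor on the rows $u_1,\dots,u_m$.

A nonzero term of this determinant comes from a bijection $\sigma\colon\{0,\dots,m-1\}\to\{1,\dots,m\}$ with $\sigma(i)\geq i$. Iterating $\sigma$ from $0$ traces a directed path from $u_0$ to $u_m$, and $\sigma$ fixes all indices off this path. If the path has $l$ arrows, the sign of the term is $(-1)^{m-l}$. So the minor is $(-1)^m\prod_{i<m}h_{ii}$ times the value.
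\end{proof}

Let $H$ be the group of units of $R$ whose degree lies in $0\oplus L$. It is generated by $-1$ and the ratios $c_{j,a}/c_{j,b}$.

\begin{lemma}\label{lem:series}
A product of values is a value. Every element of $H$ is a quotient of two values that lie in $H$.
\end{lemma}
\begin{proof}
Given two networks, translate the second so that it starts where the first ends. By (N1) their union is a network with no new arrows, and its value is the product. So the quotients in the statement form a subgroup of $H$.

Let $b<a$ be in $A_j$, and put $v=\min A_j$ and $w=\max A_j$. The network $\{v,w\}$ with label $(j,v)$ at $v$ has value $-c_{j,w}/c_{j,v}$. The network $\{v-a,\,0,\,w-b\}$ with labels $(j,v)$ and $(j,b)$ has tiles $A_j-a$ and $A_j-b$. The first tile misses $w-b$ and the second misses $v-a$, so its value is $(-c_{j,a}/c_{j,v})(-c_{j,w}/c_{j,b})$. Hence our subgroup contains $-c_{j,a}/c_{j,b}$. Taking $a_1<a_2<a_3$ in $A_0$, it also contains
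$$(-c_{0,a_3}/c_{0,a_2})(-c_{0,a_2}/c_{0,a_1})(-c_{0,a_3}/c_{0,a_1})^{-1}=-1.$$
So it is all of $H$.
\end{proof}

The next lemma is the one that needs two dimensions.

\begin{lemma}\label{lem:parallel}
Let $W_1$ and $W_2$ be networks from $0$ to $\delta$ with values $P_1$ and $P_2$. Then $\nu(P_1+P_2)$ is a value for some $\nu\in H$.
\end{lemma}
\begin{proof}
Let $S=A_0-\min A_0$ and $e=\max S$. The nonzero elements of $S$ are positive, so the cone generated by $S$ is pointed. It has dimension at least two. Choose two distinct extremal rays, and let $s_1$ and $s_2$ be the points of $S$ farthest from $0$ on these rays.

For a large integer $N$ put $r=Ns_1+Ns_2+e+\delta$. For $\{i,k\}=\{1,2\}$, let $U_i$ be the union of
$$\{ls_i: 0\leq l\leq N\},\qquad Ns_i+e+W_i,\qquad\text{and}\qquad \{r-ls_k:0\leq l\leq N\}.$$
We call these the first arm, the copy of $W_i$, and the last arm. They occur in increasing order, and the copy ends at the first point $r-Ns_k$ of the last arm. Let $U=U_1\cup U_2\cup\{r+e\}$. Each point $u$ of an arm gets the label $(0,\min A_0)$, so that $T_u=u+S$. The other points of the copies keep their labels. All tiles lie between $0$ and $r+e$, and only $T_r$ contains $r+e$.

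We first look within one $U_i$. If $u\neq r$ is on an arm of $U_i$, then $T_u\cap U_i$ consists of $u$ and the next point of $U_i$. This is because $T_u$ lies between $u$ and $u+e$, and $S$ contains neither $ls_1$ nor $ls_2$ for $l\geq2$. A tile of the copy of $W_i$ meets $U_i$ only inside that copy, by (N1) for $W_i$.

We claim that, for large $N$, there are no $u\in U_i\setminus\{0,r\}$ and $u'\in U_k\setminus\{0,r\}$ with $u'\in T_u$. (This includes the case $u'=u$.) The distance between two such points is bounded independently of $N$. Consider the parallelogram spanned by $Ns_1$ and $Ns_2$. Up to a bounded error, the arms of $U_i$ are the two sides at the corner $Ns_i$, and the copy of $W_i$ is that corner. The distance between opposite sides grows linearly in $N$, as does the distance from a corner to a side not containing it. So $u$ and $u'$ are both on first arms or both on last arms. In either case $u'-u=ls_k-l's_i$ with $l,l'\geq1$, and this vector lies in $S$. That contradicts the extremality of the ray through $s_k$, proving the claim.

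Thus $U$ is a network from $0$ to $r+e$, and each directed path stays in one $U_i$ until it reaches $r$. Outside the copy of $W_i$, the path takes $N$ steps $s_1$, $N$ steps $s_2$ and two steps $e$. The product $\nu$ of their weights is the same for $i=1$ and $i=2$, so the value is $\nu(P_1+P_2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
Call a nonzero $P\in R$ of degree zero \emph{computable} if $\mu P$ is a value for some $\mu\in H$. By Lemma~\ref{lem:series} we may then take $\mu$ to be a value as well, and every unit of degree zero is computable.

Let $P_1$ and $P_2$ be computable, with such values $\mu_1$ and $\mu_2$. Then $\mu_1\mu_2P_1$ and $\mu_1\mu_2P_2$ are nonzero values of the same degree, so they come from networks with the same endpoints. By Lemma~\ref{lem:parallel}, $P_1+P_2$ is computable if it is nonzero.

Every nonzero element of degree zero is a sum of units of degree zero with no cancellation, so it is computable by induction. Every nonzero homogeneous element is a unit multiple of one of degree zero. Lemma~\ref{lem:minor} now gives the result.
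\end{proof}

\begin{coro}\label{coro:toeplitz}
Let $(\ph_j)$ in $K[L]$ and $(\ph'_j)$ in $K'[L]$ be families whose corresponding Toeplitz minors have the same absolute value. Suppose that some $\ph_j$ has non-collinear support. Then there are an algebraically closed common extension $\Omega$ of $K$ and $K'$, a unitary character $t\colon L\to\Omega^\times$, and scalars $s_j\in\Omega^\times$ such that $\ph'_j=s_j\,(t\cdot\ph_j)$ for all $j$.
\end{coro}
\begin{proof}
The $1\times1$ minors show that $\trop\ph_j=\trop\ph'_j$. Let $A_j$ be the common support, and let $\ev\colon R\to K$ and $\ev'\colon R\to K'$ be evaluation at the coefficients. Then $|\ev P|=|\ev' P|$ whenever $P$ is a unit or a minor. By Theorem~\ref{thm:universal} the same holds for every $P$ in the degree-zero subring $R_0$.

So $\ev$ and $\ev'$ have the same kernel on $R_0$, and they induce the same absolute value on the fraction field $K_0$ of the quotient. Let $\Omega$ be an algebraically closed common extension of $K$ and $K'$ over $K_0$. On the group of monomials of $R$, the map $\mu\mapsto\ev'(\mu)/\ev(\mu)$ is a unitary character that is trivial in degree zero. It therefore factors through the degree and extends to a unitary character of $\Z^{\oplus J}\oplus L$. Let $s_j$ be its value at $\mathbf{e}_j$ and let $t$ be its restriction to $L$.
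\end{proof}

\section{Reconstruction in positive characteristic}\label{sec:charp}

Until Theorem~\ref{thm:charp}, let $K$ be algebraically closed of characteristic $p>0$, let $I\subseteq K[M]$ be admissible, and let $I'\subseteq K'[M]$ satisfy $\trop I'=\trop I$. We write $B=K[M]/I$ and $B'=K'[M]/I'$.

The plan is to find, inside the matroid of $I$, tensor products of that matroid with many copies of the three-point line. Matroid products were brought into the study of tropical ideals by Draisma and Rinc\'on \cite{DR21}. Iterated products with the three-point line are used in \cite{BGI25} to characterize representability over skew fields.

\begin{lemma}\label{lem:noncollinear}
Some circuit of $I$ is not contained in a line.
\end{lemma}
\begin{proof}
A cycle with collinear support is a product of binomials, one of which lies in the prime ideal $I$. If all cycles were of this kind, then $I$ would be generated by binomials. So $V(I)$ would be a coset of a subgroup of $T$, and $\kappa(V(I))=0$.
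\end{proof}

The following fact is standard.

\begin{lemma}\label{lem:frobenius}
Let $F$ be the fraction field of $B$ and let $V\subseteq F$ be a finite-dimensional $K$-subspace. For all large powers $q$ of $p$, multiplication $V\otimes_KF^q\to F$ is injective. Here $F^q$ is the subfield of $q$-th powers.
\end{lemma}
\begin{proof}
Otherwise, since the fields $F^q$ decrease, a $K$-basis of $V$ is dependent over every $F^q$. Choose a minimal subset $v_1,\dots,v_r$ with this property. For large $q$ there is a unique expression $v_1=\sum_{i\geq2}a_iv_i$ with $a_i\in F^q$, and uniqueness shows that the $a_i$ do not depend on $q$. A nonconstant function has nonzero order along some divisor, so $\bigcap_qF^q=K$. Thus all $a_i$ lie in $K$, a contradiction.
\end{proof}

Let $\eps_1,\dots,\eps_m$ be the standard basis of $K^m$ or $(K')^m$, and put $\eps_S=\sum_{i\in S}\eps_i$.

\begin{lemma}\label{lem:tensor}
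Let $E\subseteq M$ be finite and let $m\geq1$. The families $\chi^u\otimes\eps_S$ in $B\otimes K^m$ and in $B'\otimes(K')^m$, indexed by $u\in E$ and $S\subseteq\{1,\dots,m\}$, are matched.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:noncollinear} there is a circuit $C$ with at least three elements. For each power $q$ of $p$ the set $qC$ is also a circuit, because $\sum a_u\chi^{qu}=(\sum a_u^{1/q}\chi^u)^q$ and $I$ is prime.

Let $V\subseteq B$ be the span of the monomials with exponents in $E$. Using Lemma~\ref{lem:frobenius}, choose $q_1,\dots,q_m$ successively so that multiplication
$$V\otimes W_1\otimes\dots\otimes W_m\longrightarrow B$$
is injective, where $W_i$ is the span of the monomials with exponents in $q_iC$. Define $V',W_i'\subseteq B'$ by the same sets of exponents. The factors and the image of this map are all spanned by monomials, so their dimensions are the same on both sides. Hence $V'\otimes W'_1\otimes\dots\otimes W'_m\to B'$ is injective too. By Lemma~\ref{lem:matched}, the tensor products of monomials form matched families in these two spaces. We now apply the operations of Lemma~\ref{lem:matched}(2).

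Choose three elements of each $q_iC$, and divide out all tensors having an unchosen monomial in some factor $W_i$. This replaces $W_i$ by a plane, in which the three chosen monomials satisfy one relation with nonzero coefficients. These coefficients come from a cycle, so we may take them to have the same absolute values on both sides. After rescaling by them, the three vectors become $e_0$, $e_1$ and $e_0+e_1$ for a basis $e_0,e_1$ of the plane. So the families
$$\chi^u\otimes z_1\otimes\dots\otimes z_m,\qquad u\in E,\quad z_i\in\{e_0,\,e_1,\,e_0+e_1\},$$
are matched.

Next divide out those members in which every $z_i$ is $e_0$ or $e_1$ and the number of factors $e_1$ is different from one. The quotient is $V\otimes K^m$, where $\eps_i$ is the tensor with $e_1$ in place $i$ and $e_0$ elsewhere. The tensor with $e_0+e_1$ in the places of $S$ and $e_0$ elsewhere becomes $\eps_S$. The same holds over $K'$.
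\end{proof}

\begin{prop}\label{prop:cycles}
Let $g_1,\dots,g_k$ be cycles of $I$ and let $g'_1,\dots,g'_k$ be cycles of $I'$ with the same supports. Suppose that $g_i$ and $g'_i$ both have coefficient $1$ at some exponent $a_i$. Then, for all distinct $u_1,\dots,u_k\in M$,
$$|\det(g_{i,u_l})_{i,l}|=|\det(g'_{i,u_l})_{i,l}|.$$
\end{prop}
\begin{proof}
We work in $B\otimes K^{2k}$. The vectors
$$\chi^a\otimes\eps_i\quad(1\leq i\leq k,\ a\in\supp g_i\setminus\{a_i\})\qquad\text{and}\qquad\chi^{u_l}\otimes\eps_{k+l}\quad(1\leq l\leq k)$$
form a basis of a subspace of dimension $\sum_i\#\supp g_i$. For $a\in\supp g_i$ define a vector in this subspace by
$$v_{i,a}=\begin{cases}\chi^a\otimes(\eps_i+\eps_{k+l})&\text{if }a=u_l,\\ \chi^a\otimes\eps_i&\text{if }a\notin\{u_1,\dots,u_k\}.\end{cases}$$
The coordinates of the $v_{i,a}$ form a square matrix. Its determinant does not change when each $v_{i,a_i}$ is replaced by
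$$\sum_ag_{i,a}v_{i,a}=\sum_{l}g_{i,u_l}\,\chi^{u_l}\otimes\eps_{k+l},$$
where we used that $g_i=0$ in $B$. The resulting matrix is block triangular, with an identity block and the block $(g_{i,u_l})$. So the determinant is $\pm\det(g_{i,u_l})$. The same computation holds over $K'$, and Lemmas~\ref{lem:tensor} and \ref{lem:matched}(3) give the result.
\end{proof}

\begin{theorem}\label{thm:charp}
Every admissible ideal over a valued field of positive characteristic is rigid.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:torus} we may work in the setting of this section. Let $(\ph_j)$ contain one cycle of $I$ for each circuit, scaled to have some coefficient equal to $1$. Let $(\ph'_j)$ be the corresponding cycles of $I'$, scaled at the same exponents. Monomial multiples of cycles are cycles, so by Proposition~\ref{prop:cycles} corresponding Toeplitz minors have the same absolute value. By Lemma~\ref{lem:noncollinear} and Corollary~\ref{coro:toeplitz} we have $\ph'_j=s_j\,(t\cdot\ph_j)$ over some $\Omega$, with $t$ unitary. Since an ideal is spanned by its cycles, $I'_\Omega=t\cdot I_\Omega$.
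\end{proof}

\section{Reconstruction in characteristic zero}\label{sec:char0}

We first treat hypersurfaces. In place of the cycles we use the coefficients of a series expansion of $1/f$, whose Toeplitz minors are directly visible in the tropical ideal.

Let $M=L\oplus\Z$ and write $K[M]=K[L][y^{\pm1}]$. For a monic polynomial $f=\sum_{i=0}^Df_iy^i\in K[L][y]$ of degree $D\geq1$, define $\ph_j\in K[L]$ by
\begin{equation}\label{eq:series}
\frac1f=\sum_{j\geq0}\ph_j\,y^{-j-1}.
\end{equation}
Then $\ph_j$ is the coefficient of $y^{-1}$ in $y^j/f$. So it is also the coefficient of $y^{D-1}$ in the remainder of $y^j$ modulo $f$.

An \emph{exponential polynomial} is a sequence $k\mapsto\sum_\gamma p_\gamma(k)\gamma^k$, where the sum is finite, the $\gamma$ are distinct and nonzero, and the $p_\gamma$ are polynomials. In characteristic zero its values at large integers $k$ determine all of the $p_\gamma$.

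\begin{lemma}\label{lem:wide}
Let $K$ be algebraically closed of characteristic zero. If $\dim\newt(f)\geq3$ then some $\ph_j$ has non-collinear support.
\end{lemma}
\begin{proof}
The Laurent polynomial $g=y^{-D}f$ has constant term $1$, and its other exponents have negative last coordinate. They generate a pointed cone of dimension at least three. Choose linearly independent lattice points $r_1,r_2,r_3$ on extremal rays of this cone, all with the same last coordinate $-N$.

Let $g_i$ be the part of $g$ on the ray through $r_i$. It is a nonconstant polynomial in a single monomial, with constant term $1$. By extremality, the part of $1/g=\sum_{n\geq0}(1-g)^n$ on this ray is $1/g_i$. Partial fractions show that the coefficient of $\chi^{kr_i}$ in $1/g$ is an exponential polynomial in $k\geq0$.

The product of these three exponential polynomials equals $1$ at $k=0$, so it is nonzero at some $k\geq1$. Then $kr_1$, $kr_2$ and $kr_3$ give three non-collinear points in the support of $\ph_{D-1+kN}$.
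\end{proof}

Corollary~\ref{coro:toeplitz} recovers each $\ph_j$ only up to a scalar. The next lemma shows that this is enough.

\begin{lemma}\label{lem:scalars}
Let $\Omega$ be algebraically closed of characteristic zero. Let $f,f'\in\Omega[L][y]$ be monic of degree $D$ with $f_0,f'_0\neq0$, and define $\ph_j,\ph'_j$ by \eqref{eq:series}. Suppose that $f$ is irreducible and that the integers $D-i$ with $f_i\neq0$ have greatest common divisor $1$. If $\ph'_j\in\Omega^\times\ph_j$ for all $j$, then $f'(y)=c^Df(y/c)$ for some $c\in\Omega^\times$.
\end{lemma}
\begin{proof}
Let $F$ be an algebraic closure of the fraction field of $\Omega[L]$. By Gauss's lemma $f$ is irreducible over that fraction field, so its roots $\eta_1,\dots,\eta_D\in F$ are distinct. For $c\in\Omega^\times$, the minimal polynomial of $c\eta_i$ is $c^Df(y/c)$. By the hypothesis on the greatest common divisor, this equals $f$ only when $c=1$. So no two of the $\eta_i$ are proportional over $\Omega$.

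Let $\theta_1,\dots,\theta_r$ be the distinct roots of $f'$. By partial fractions,
$$\ph_j=\sum_i\alpha_i\eta_i^j\qquad\text{and}\qquad\ph'_j=\sum_k\beta_k(j)\theta_k^j,$$
with nonzero $\alpha_i\in F$ and nonzero polynomials $\beta_k$ over $F$. The ring $F\otimes_\Omega F$ is a domain, because $\Omega$ is algebraically closed. In it we have $\ph'_j\otimes\ph_j=\ph_j\otimes\ph'_j$, that is,
$$\sum_{i,k}\big(\beta_k(j)\otimes\alpha_i\big)(\theta_k\otimes\eta_i)^j=\sum_{i,k}\big(\alpha_i\otimes\beta_k(j)\big)(\eta_i\otimes\theta_k)^j\qquad\text{for all }j\geq0.$$
The elements $\theta_k\otimes\eta_i$ are pairwise distinct by the previous paragraph, so each of them must also occur on the right. Thus $\theta_1\otimes\eta_1=\eta_i\otimes\theta_k$ for some $i$ and $k$, and $\theta_1=c\eta_i$ for some $c\in\Omega^\times$. The minimal polynomial $c^Df(y/c)$ of $\theta_1$ divides $f'$, and both are monic of degree $D$.
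\end{proof}

\begin{prop}\label{prop:hypersurface}
Let $K$ be algebraically closed of characteristic zero and let $f\in K[M]$ be irreducible with $\dim\newt(f)\geq3$. Then the ideal $(f)$ is rigid.
\end{prop}
\begin{proof}
Suppose that $I'\subseteq K'[M]$ has the same tropicalization as $(f)$. Newton polytopes add under multiplication, so $f$ is a cycle of $(f)$. Let $f'$ be a cycle of $I'$ with the same support. By Lemma~\ref{lem:equal}, it suffices to show that over some $\Omega$ the polynomial $f'$ is a scalar multiple of $t\cdot f$ with $t$ unitary.

We may assume that $0\in\supp f$. If $M_0$ is the subgroup generated by $\supp f$, then $(f)\cap K[M_0]=fK[M_0]$, and unitary characters extend from $M_0$ to $M$. So we may assume that $M_0=M$.

Choose a surjection $M\to\Z$ that is injective on $\supp f$, and split it as $M=L\oplus\Z$. Multiply $f$ and $f'$ by a common monomial and by scalars so that they become monic polynomials in $y$ of degree $D$ with $f_0,f'_0\neq0$. Then $\trop f=\trop f'$, and $f_0$ and $f'_0$ are single terms, hence units. Because the differences of elements of $\supp f$ generate $M$, the integers $D-i$ with $f_i\neq0$ have greatest common divisor $1$.

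The monomials $\chi^uy^i$ with $u\in L$ and $0\leq i<D$ form a basis of $K[M]/(f)$. They span $K'[M]/I'$ because $f'\in I'$, and they are independent there by Lemma~\ref{lem:matched}(1). For $z\in L$ and $j\geq0$, the coordinate of $\chi^zy^j$ at the basis vector $\chi^uy^{D-1}$ is the coefficient of $\chi^u$ in $\chi^z\ph_j$, and likewise over $K'$. So the Toeplitz matrices of $(\ph_j)$ and $(\ph'_j)$ are corresponding submatrices of the two coordinate matrices. By Lemma~\ref{lem:matched}(3), their corresponding minors have the same absolute value.

Lemma~\ref{lem:wide} and Corollary~\ref{coro:toeplitz} now give $\Omega$ and a unitary character $t$ of $L$ with $\ph'_j\in\Omega^\times(t\cdot\ph_j)$ for all $j$. The polynomial $t\cdot f$ is irreducible over $\Omega$, since $K$ is algebraically closed. By Lemma~\ref{lem:scalars} we have $f'(y)=c^D(t\cdot f)(y/c)$, and comparing the coefficients of $y^0$ shows that $|c|=1$. Extending $t$ to $M$ by $y\mapsto c^{-1}$ finishes the proof.
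\end{proof}

We pass to higher codimension by a generic projection, a technique that goes back to Bieri and Groves \cite{BG84}. For a closed subscheme $X\subseteq T$, let $\Sigma(X)\subseteq\operatorname{Hom}(M,\R)$ be its tropical variety for the \emph{trivial} valuation. It consists of the functionals that attain their maximum at least twice on every circuit. So it depends only on the circuits, and it is monotone in $X$.

We use two standard facts over an algebraically closed field \cite[Theorem 3.3.5 and Corollary 3.2.13]{MS15}. If $X$ is irreducible of dimension $d$, then $\Sigma(X)$ is a finite union of $d$-dimensional rational cones. If $\pi$ is a homomorphism of tori, then $\Sigma(\overline{\pi X})=\pi\Sigma(X)$, where we also write $\pi$ for the induced linear map.

\begin{lemma}\label{lem:projection}
Let $\Lambda_1,\dots,\Lambda_r$ be $d$-dimensional subspaces of $\operatorname{Hom}(M,\R)$. Let $\pi\colon T\to\mathbb{G}_m^{d+1}$ be a homomorphism such that the $\pi\Lambda_i$ are pairwise distinct hyperplanes. Let $X_1,X_2\subseteq T$ be irreducible subvarieties over an algebraically closed field, with $\Sigma(X_1)$ and $\Sigma(X_2)$ contained in $\bigcup_i\Lambda_i$. If $\overline{\pi X_1}=\overline{\pi X_2}$ and this variety has dimension $d$, then $X_2=\tau X_1$ for some $\tau\in\ker\pi$.
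\end{lemma}
\begin{proof}
The hypotheses force $\dim X_1=\dim X_2=d$. Choose an irreducible component $Z$ of $\{(x_1,x_2)\in X_1\times X_2:\pi x_1=\pi x_2\}$ that dominates the common image. Then $\dim Z\geq d$, and $Z$ dominates both $X_1$ and $X_2$.

The set $\Sigma(Z)$ lies in the union of the subspaces
$$\{(w_1,w_2)\in\Lambda_i\times\Lambda_k:\pi w_1=\pi w_2\}.$$
Such a subspace has dimension $d-1$ if $i\neq k$, and it lies in the diagonal if $i=k$. Since $\Sigma(Z)$ is pure of dimension at least $d$, it lies in the diagonal. So the closure of the image of $Z$ under $(x_1,x_2)\mapsto x_2x_1^{-1}$ has tropical variety $\{0\}$, and it is a single point $\tau\in\ker\pi$. Hence $X_2=\tau X_1$.
\end{proof}

\begin{theorem}\label{thm:char0}
Every admissible ideal over a valued field of characteristic zero is rigid.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:torus} we may assume that $K$ is algebraically closed and $I\subseteq K[M]$. Let $X=V(I)$ and $d=\dim X$. Since $\kappa(X)>0$ we have $d<\dim T$. Let $\Lambda_1,\dots,\Lambda_r$ be the distinct linear spans of the maximal cones of $\Sigma(X)$. Choose a surjective $\pi\colon T\to\mathbb{G}_m^{d+1}$ that is injective on each $\Lambda_i$ and maps $\Lambda_i+\Lambda_k$ onto $\R^{d+1}$ for $i\neq k$. These are nonempty Zariski-open conditions on the matrix of $\pi$, so an integer solution exists. Let $M_1\subseteq M$ be the character lattice of the target.

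Then $Y=\overline{\pi X}$ is an irreducible hypersurface with ideal $I\cap K[M_1]=(f)$. We claim that $\kappa(Y)\geq\kappa(X)$. Given $h\in\Stab(Y)$, choose a lift $\tilde h\in T$. Lemma~\ref{lem:projection} applies to $X$ and $\tilde hX$, and gives $\tau\in\ker\pi$ with $\tau^{-1}\tilde h\in\Stab(X)$. So $\Stab(X)$ surjects onto $\Stab(Y)$, which proves the claim. In particular $\dim\newt(f)\geq3$.

Now suppose that $\trop I'=\trop I$. Apply Proposition~\ref{prop:hypersurface} to $(f)$ and $I'\cap K'[M_1]$. It gives an algebraically closed $\Omega$ over which $\overline{\pi V(I'_\Omega)}$ is a translate of $Y_\Omega$. This translate is $\overline{\pi X_1}$ for some translate $X_1$ of $X_\Omega$. Let $X_2$ be an irreducible component of $V(I'_\Omega)$ that dominates it. Since $I$ and $I'$ have the same circuits, $\Sigma(X_2)\subseteq\Sigma(X)$. By Lemma~\ref{lem:projection}, $X_2$ is a translate of $X_\Omega$. Thus $I'_\Omega\subseteq\tau\cdot I_\Omega$ for some $\tau\in T(\Omega)$, and equality holds by Lemma~\ref{lem:equal}.

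It remains to make $\tau$ unitary. Let $M_2\subseteq M$ be generated by the differences $a-b$ with $a$ and $b$ in a common circuit. Since $\trop(\tau\cdot I_\Omega)=\trop I_\Omega$, the restriction of $\tau$ to $M_2$ is unitary. Extend this restriction to a unitary character $t$ of $M$. Then $t\cdot g$ is proportional to $\tau\cdot g$ for every cycle $g$, so $t\cdot I_\Omega=\tau\cdot I_\Omega=I'_\Omega$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Applications and examples}

We begin with coordinate semirings. We will use the following statement, which is \cite[Proposition A.1]{FM26} and rests on \cite{MR20}. Let $h\in\T[\Mon]$ and let $m$ be a monomial not occurring in $h$. Then
\begin{equation}\label{eq:bend}
(h+m,h)\in\Bend(\trop I)\iff
\begin{array}{l}\text{some $G\in I$ has coefficient $1$ at $m$}\\ \text{and satisfies }\trop G\leq h+m,\end{array}
\end{equation}
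where the inequality is coefficientwise.

\begin{theorem}\label{thm:semiring}
Let $I\subseteq K[\Mon]$ and $I'\subseteq K'[\Mon']$ be ideals containing no monomials or binomials, with $I$ admissible. Let
$$\psi\colon\T[\Mon]/\Bend(\trop I)\longrightarrow\T[\Mon']/\Bend(\trop I')$$
be an isomorphism of $\T$-algebras. Then there are a common extension $\Omega$ of $K$ and $K'$ and an $\Omega$-algebra isomorphism $\Omega[\Mon]/I_\Omega\to\Omega[\Mon']/I'_\Omega$ of the form $\chi^u\mapsto c_u\chi^{\alpha(u)}$, such that $\psi(\chi^u)=|c_u|\chi^{\alpha(u)}$ for all $u$.
\end{theorem}
\begin{proof}
Declare two elements of $\T[\Mon]$ equivalent if they are equal or both have at least two terms. This is a congruence. It contains $\Bend(\trop I)$, because every nonzero element of $\trop I$ has at least three terms. So $0$ and each term are alone in their classes modulo $\Bend(\trop I)$. It follows that the classes of terms are exactly the nonzero elements $a$ for which $a=b+c$ implies $a\in\{b,c\}$. The same holds for $I'$.

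Therefore $\psi(\chi^u)=\rho(u)\chi^{\alpha(u)}$ for an isomorphism $\alpha\colon\Mon\to\Mon'$ and a homomorphism $\rho\colon\Mon\to\R_{>0}$. Identify the two monoids by $\alpha$, and extend $K$ so that $\rho=|\tau|$ for some $\tau\in T(K)$. After replacing $I$ by $\tau\cdot I$, we may assume that $\Bend(\trop I)=\Bend(\trop I')$ and that $\psi$ is the identity.

Let $G$ be a cycle of $I$ with coefficient $1$ at $m$. By \eqref{eq:bend} there is a $G'\in I'$ with coefficient $1$ at $m$ and $\trop G'\leq\trop G$. In the same way there is a $G''\in I$ with coefficient $1$ at $m$ and $\trop G''\leq\trop G'$. Since $G$ is a cycle we have $G''=G$, so $\trop G=\trop G'\in\trop I'$. By symmetry $\trop I=\trop I'$, and Theorem~\ref{thm:main} gives the required isomorphism.
\end{proof}

\begin{coro}\label{coro:invariants}
Let $K$ and $K'$ be algebraically closed valued fields. Let $I\subseteq K[\Mon]$ be admissible and let $I'\subseteq K'[\Mon]$ satisfy $\trop I'=\trop I$. Put $B=K[\Mon]/I$ and $B'=K'[\Mon]/I'$.
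\begin{enumerate}
\item The fields $K$ and $K'$ have the same characteristic, and $I'$ is prime.
\item Over a common extension of $K$ and $K'$, the inclusions of $B$ and $B'$ in their normalizations become isomorphic.
\item The ring $B$ is normal (resp.\ regular, resp.\ Cohen--Macaulay) if and only if $B'$ is.
\item The conductor subschemes of $V(I)$ and $V(I')$ have the same tropical ideal, and so do their reduced singular loci.
\item If $I$ is a homogeneous ideal of a polynomial ring, then so is $I'$, and the two have the same graded Betti numbers.
\end{enumerate}
\end{coro}
\begin{proof}
Each of these properties and constructions is compatible with extensions of algebraically closed fields and with the action of a unitary point of $T$. So the claims follow from Theorem~\ref{thm:main}.
\end{proof}

\begin{coro}\label{coro:strata}
Let $K$ be $\overline{\Q}$, $\Fpbar$ or $\C$, with the trivial valuation, and let $I\subseteq K[\Mon]$ be admissible. An ideal $I'\subseteq K[\Mon]$ has the same circuits as $I$ if and only if $I'=t\cdot\sigma(I)$ for some $\sigma\in\operatorname{Aut}(K)$ and $t\in T(K)$. For $K=\overline{\Q}$ or $\Fpbar$ these ideals form finitely many torus orbits.
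\end{coro}
\begin{proof}
The ``if'' direction is clear. For the converse, suppose first that $K$ is algebraic over its prime field. The two embeddings $K\to\Omega$ given by Theorem~\ref{thm:main} have the same image, so they differ by an automorphism $\sigma$. The condition $I'=t\cdot\sigma(I)$ says that $t$ carries each cycle of $\sigma(I)$ to a multiple of the corresponding cycle of $I'$. This is a system of equations over $K$ with a solution in $T(\Omega)$, so it has a solution in $T(K)$. Only finitely many ideals $\sigma(I)$ occur, because $I$ is finitely generated.

Now let $K=\C$. Apply Theorem~\ref{thm:main} over a finitely generated subfield $K_1$ over which $I$ and $I'$ are defined. The two copies of $K_1$ and the values of $t$ generate a finitely generated subfield of $\Omega$. Embed it in $\C$ so that the copy belonging to $I'$ maps by the identity. The resulting embedding of the other copy extends to an automorphism $\sigma$ of $\C$.
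\end{proof}

\begin{example}
For $\lambda\neq0$ let
$$f_\lambda=x_1+\dots+x_n+\frac{1}{x_1\cdots x_n}-\lambda.$$
We take $K=\Fpbar$ and $n\geq2$, or $K=\overline{\Q}$ and $n\geq3$, with the trivial valuation. The Newton polytope is an $n$-simplex with a primitive edge, so $f_\lambda$ is irreducible and $(f_\lambda)$ is admissible. All of these hypersurfaces have the same weighted tropical variety. By Corollary~\ref{coro:strata}, the ideals $(f_\lambda)$ and $(f_\mu)$ have the same tropicalization exactly when $\lambda^{n+1}$ and $\mu^{n+1}$ have the same minimal polynomial over the prime field.

For $n=2$ and $p>3$, the curve $V(f_\lambda)$ fails to be normal exactly when $\lambda^3=27$. Its singular point then lies in the torus, so the normalization cannot be obtained by adjoining Laurent monomials. The tropical ideal still detects it.\exEnd
\end{example}

Some hypotheses on $I$ are necessary in Theorem~\ref{thm:main}.

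\begin{example}\
\begin{enumerate}
\item The cycles of $(x-1)\subseteq K[x^{\pm1}]$ are the multiples of $x^a-x^b$, whatever $K$ is. So a prime ideal with $\kappa=0$ need not determine the characteristic.
\item The ideal $\big((x-1)(y-1)\big)$ consists of the coefficient arrays whose rows and columns all sum to zero. This is the cycle space of a complete bipartite graph, so its tropicalization is the same over every valued field. Thus irreducibility cannot be dropped for curves in positive characteristic.
\item Over $\Q$ with the trivial valuation, the circuits of both $\big((x-1)^2\big)$ and $\big((x-1)(x-2)\big)$ are all the three-element sets. One of these schemes is smooth and the other is not reduced.\exEnd
\end{enumerate}
\end{example}

One case remains. If $X$ has $\kappa(X)=1$, then $\kappa(X\times X)=2$, so in any characteristic $X$ is determined by the tropical ideal of $X\times X$. For $X$ itself in characteristic zero neither of our methods applies: there is no Frobenius map, and the lattice $L$ of Section~\ref{sec:char0} has rank one.

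\begin{question}\label{q:curves}
Let $X\subseteq T$ be a geometrically integral curve over a valued field of characteristic zero, with $\kappa(X)=1$. Is the ideal of $X$ rigid?
\end{question}

\begin{thebibliography}{FGG25}

\bibitem[BGI25]{BGI25} K.~B\'erczi, B.~Geh\'er, A.~Imolay, L.~Lov\'asz, C.~Padr\'o, and T.~Schwarcz. Interaction between skew-representability, tensor products, extension properties, and rank inequalities. arXiv:2507.10709, 2025.

\bibitem[Ber90]{Ber90} V.~G. Berkovich. \emph{Spectral theory and analytic geometry over non-Archimedean fields}. American Mathematical Society, 1990.

\bibitem[BG84]{BG84} R.~Bieri and J.~R.~J. Groves. The geometry of the set of characters induced by valuations. \emph{J. Reine Angew. Math.}, 347:168--195, 1984.

\bibitem[BT08]{BT08} F.~Bogomolov and Yu.~Tschinkel. Reconstruction of function fields. \emph{Geom. Funct. Anal.}, 18:400--462, 2008.

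\bibitem[DR21]{DR21} J.~Draisma and F.~Rinc\'on. Tropical ideals do not realise all Bergman fans. \emph{Res. Math. Sci.}, 8, 2021.

\bibitem[DW92]{DW92} A.~Dress and W.~Wenzel. Valuated matroids. \emph{Adv. Math.}, 93:214--250, 1992.

\bibitem[FGG25]{FGG25} A.~Fink, J.~Giansiracusa, N.~Giansiracusa, and J.~Mundinger. Projective hypersurfaces in tropical scheme theory I: the Macaulay ideal. \emph{Res. Math. Sci.}, 12:30, 2025.

\bibitem[FM26]{FM26} N.~Friedenberg and K.~Mincheva. Integral closure for (additively idempotent) semirings. arXiv:2607.11219, 2026.

\bibitem[GG16]{GG16} J.~Giansiracusa and N.~Giansiracusa. Equations of tropical varieties. \emph{Duke Math. J.}, 165:3379--3433, 2016.

\bibitem[Gru66]{Gru66} L.~Gruson. Th\'eorie de Fredholm $p$-adique. \emph{Bull. Soc. Math. France}, 94:67--95, 1966.

\bibitem[Lai26]{Lai26} N.~Laikin. The graded Betti numbers are not tropical invariants. arXiv:2608.06284, 2026.

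\bibitem[MR18]{MR18} D.~Maclagan and F.~Rinc\'on. Tropical ideals. \emph{Compos. Math.}, 154:640--670, 2018.

\bibitem[MR20]{MR20} D.~Maclagan and F.~Rinc\'on. Tropical schemes, tropical cycles, and valuated matroids. \emph{J. Eur. Math. Soc.}, 22:777--796, 2020.

\bibitem[MSi21]{MSi21} D.~Maclagan and R.~Silversmith. The spine of the $T$-graph of the Hilbert scheme of points in the plane. arXiv:2111.00819, 2021.

\bibitem[MS15]{MS15} D.~Maclagan and B.~Sturmfels. \emph{Introduction to tropical geometry}. American Mathematical Society, 2015.

\bibitem[Sil22]{Sil22} R.~Silversmith. The matroid stratification of the Hilbert scheme of points on $\mathbb{P}^1$. \emph{Manuscripta Math.}, 167:173--195, 2022.

\bibitem[Val79]{Val79} L.~G. Valiant. Completeness classes in algebra. In \emph{Proceedings of the 11th ACM Symposium on Theory of Computing}, pages 249--261, 1979.

\end{thebibliography}

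\end{document}
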